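\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Oda's question for toric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective toric variety, $L$ an ample line bundle
and $H$ a nef line bundle on $X$. Oda asked in \cite{Oda} whether the map
\[
\mu(L,H): H^0(X,L) \otimes H^0(X,H) \to H^0(X,L \otimes H)
\]
is always surjective. We study this question when $H$ defines a fibration.
There is no restriction on the dimension of $X$ or on the ample bundle $L$.

We first give an affirmative answer whenever the base of the fibration has dimension
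at most $2$. For a flat fibration over a base of any dimension, we then reduce the
question to the same question on the base.
We do not settle Oda's question in general. In particular, the projective
normality of smooth toric varieties is not proved here.

Our main result is the following:

\begin{Thm}\label{main}
Let $X$ be a smooth projective toric variety of any dimension, $L$ an ample line
bundle, and $H$ a nef line bundle whose Iitaka dimension $\kappa(H)$ is at most $2$.
Then $\mu(L,H)$ is surjective.
\end{Thm}

The base may be singular, and the fibers may be non-reduced or of varying dimension.

The case $\dim X=2$ is due to Fakhruddin (\cite{Fakhruddin}), and it was extended to
singular surfaces by Haase-Nill-Paffenholz-Santos (\cite{HNPS}).
The case $\kappa(H) \le 1$ is elementary.
In higher dimensions there are results for polytopes with long edges by
Gubeladze (\cite{Gubeladze}) and Haase-Hofmann (\cite{HH}), and for $3$-folds with
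non-big adjoint bundle by Ogata (\cite{Ogata}).

Theorem~\ref{main} does not follow from the surface case by cutting the polytope of
$L$ into polygons, because the slices are not lattice polygons.
In fact, unlike the result of \cite{HNPS}, it fails for $\mathbf{Q}$-factorial toric
$3$-folds (Remark~\ref{example}).

The second result concerns direct images. By a {\em toric fibration} we mean a
surjective toric morphism with connected fibers.

\begin{Thm}\label{flat}
Let $f: X \to Y$ be a flat toric fibration between smooth projective toric varieties,
and let $L$ be an ample line bundle on $X$.
Then $f_*L$ is a direct sum of ample line bundles $A_1,\dots,A_r$.
For a nef line bundle $H$ on $Y$, the map $\mu(L,f^*H)$ is surjective if and only if
all the maps $\mu(A_i,H)$ are surjective.
\end{Thm}

The $A_i$ are round-downs of ample $\mathbf{Q}$-divisors, whose denominators come from
multiple components of fibers. The point is that, when $X$ is smooth, the same
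multiple components force enough extra positivity to make up for the rounding.

The two theorems can be applied repeatedly:

\begin{Cor}\label{product}
Let $X$ and $L$ be as in Theorem~\ref{main}, and let
$H=H_1 \otimes \dots \otimes H_s$. Assume that each $H_i$ is either nef with
$\kappa(H_i) \le 2$, or the pull-back of $\mathcal{O}(1)$ by a flat toric fibration
onto a projective space. Then $\mu(L,H)$ is surjective.
\end{Cor}

Theorem~\ref{flat} has two more consequences:

\begin{Cor}\label{fiber}
Let $f: X \to Y$ and $L$ be as in Theorem~\ref{flat}.

(1) The restriction $H^0(X,L) \to H^0(X_y,L)$ is surjective for every
scheme-theoretic fiber $X_y$.

(2) If $X$ is Fano, then $-(K_Y+D)$ is ample, where $D$ is the sum of the invariant
prime divisors of $Y$ whose pull-backs are not reduced.
\end{Cor}

\section{Preliminaries}

This section translates the problem into the language of polytopes.
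We use the standard dictionary of \cite{CLS}.

Let $M$ be the character lattice of $X$ and $n=\dim X$.
The polytope $P \subset M_{\mathbf{R}}$ of $L$ is {\em smooth}: it is a lattice
polytope, and the primitive edge vectors at each vertex form a basis of $M$.
Every face of $P$ is smooth in its affine span.
For a facet $F$, let $u_F$ be the primitive integral affine function which vanishes on
$F$ and is non-negative on $P$.
Lengths of segments are lattice lengths, so a primitive vector has length $1$.
A {\em unit segment} is a real translate of $[0,e]$ for a primitive vector $e$.
A lattice simplex or parallelogram is {\em unimodular} if its edge vectors at a vertex
form a basis of the lattice in their span.

A polytope $B$ is a {\em weak summand} of $P$ if $P=\epsilon B+P'$ for some
$\epsilon>0$ and some polytope $P'$.
The polytope $B$ of a nef line bundle $H$ is a lattice polytope of dimension
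$\kappa(H)$, and it is a weak summand of $P$.
The map $\mu(L,H)$ is surjective if and only if, for every $x \in M$, the intersection
$P \cap (x-B)$ is empty or contains a lattice point.

For a weak summand $B$, we translate $B$ so that it has a vertex at $0$.
We denote by $V$ its linear span and by $\pi: M_{\mathbf{R}} \to M_{\mathbf{R}}/V$ the
projection. We put $Q=\pi(P)$, and call $P_q=P \cap \pi^{-1}(q)$ the {\em slice} over
$q \in Q$. Each slice has $B$ as a weak summand.
If $v$ is a vertex of $Q$, then $P_v$ is a face of $P$, hence a smooth polytope of
dimension $\dim V$. For a convex combination $q=\sum t_iq_i$ we have
\begin{equation}\label{concave}
P_q \supset \sum t_iP_{q_i}.
\end{equation}

\begin{Lem}\label{edge}
(1) If $\dim B=1$, then every slice has length at least $1$.

(2) Let $\dim B=2$, and let $\nu \in V^*$ be the outer normal of an edge $E$ of $B$.
Then the face of $P_q$ on which $\nu$ is maximal is a segment parallel to $E$ of length
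at least $1$.
\end{Lem}

\begin{proof}
(1) The length of $P_q$ is concave in $q$ by (\ref{concave}), and it is a positive
integer at the vertices of $Q$.

(2) Let $\nu$ attain its maximum on $P_q$ at $y$. By linear programming duality, $\nu$
extends to a linear function on $M_{\mathbf{R}}$ whose maximum on $P$ is attained at
$y$. The face $G$ of $P$ on which this extension is maximal has $E$ as a weak summand.
By (1) applied to $G$, the chord of $G$ through $y$ parallel to $E$ has length at
least $1$.
\end{proof}

\begin{Lem}\label{parallelogram}
Let $A$ be a smooth polygon which is not a unimodular triangle, and let $e$ be the
primitive vector of one of its edges. Then $A$ contains a lattice parallelogram with
$e$ as a side.
\end{Lem}

\begin{proof}
Choose coordinates in which the edge joins $(0,0)$ to $(l,0)$, and the adjacent edges
start from these points in the directions $(0,1)$ and $(-k,1)$.
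Then $A$ contains $(0,1)$ and $(l-k,1)$, and $l \ge k$.
If $l>k$, then $A$ contains the unit square.
If $l=k$, then $A$ is the triangle with vertices $(0,0),(l,0),(0,1)$, which is smooth
only for $l=1$.
\end{proof}

The next lemma is needed for both theorems.
Let $B=\Delta$ be a unimodular simplex of dimension $k \ge 1$.
Its primitive inner normals $\nu_0,\dots,\nu_k \in V^*$ have sum zero. Hence
\[
\sigma(q)=-\sum_{i=0}^k \min_{p \in P_q} \nu_i(p-y)
\]
is independent of $y \in \pi^{-1}(q)$. It is the least number $c$ such that a translate
of $c\Delta$ contains $P_q$. The function $\sigma$ is concave by (\ref{concave}), and
its values at the vertices of $Q$ are positive integers.

\begin{Lem}\label{gap}
Let $c$ be a positive integer. Call a vertex $v$ of $Q$ {\em minimal} if $P_v$ is a
translate of $c\Delta$, and assume that $\sigma(v) \ge c+1$ for all the other vertices.
Let $q \in Q$ satisfy $\sigma(q)<c+1$.
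Then there is a minimal vertex $v$ such that each of the $k+1$ facets of $P$ which cut
out the facets of $P_v$ meets $P_q$.
\end{Lem}

\begin{proof}
Let $v$ be a minimal vertex, and let $F_0,\dots,F_k$ be the facets in the statement.
Since $P$ is smooth, the linear part of $u_{F_i}$ restricts to $\nu_i$ on $V$.
Hence $\sum u_{F_i}$ descends to an affine function $\lambda_v$ on $Q$, which is
integral on $\pi(M)$. We have
\[
\lambda_v(q')-\sigma(q')=\sum_i \min_{P_{q'}} u_{F_i} \qquad (q' \in Q).
\]
Thus $\lambda_v \ge \sigma \ge c$, and $\lambda_v(q')=\sigma(q')$ exactly when all the
$F_i$ meet $P_{q'}$.

We claim that $\lambda_v=\sigma$ on $Q_v=Q \cap \{\lambda_v \le c+1\}$.
By concavity it suffices to check this at the vertices of $Q_v$, and it is clear where
$\lambda_v=c$. The values of $\lambda_v$ at the vertices of $Q$ are integers, with
minimum $c$. So any remaining vertex $q'$ of $Q_v$ satisfies $\lambda_v(q')=c+1$, and
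lies on an edge $E$ of $Q$ which starts from a vertex $v'$ with $\lambda_v(v')=c$.
Then $\sigma(v')=c$, so $v'$ is minimal and the $F_i$ cut out the facets of $P_{v'}$.

Fix $i$ and a vertex $w$ of $P_{v'}$ in $F_i$.
The face $P \cap \pi^{-1}(E)$ has an edge at $w$ which is not contained in $P_{v'}$.
This edge lies in all the facets of $P$ through $w$ but one, and the exception contains
$P_{v'}$. Therefore the edge lies in $F_i$.
Its other end is a lattice point at which $\lambda_v>c$, hence $\lambda_v \ge c+1$.
So its image contains $q'$, and the claim is proved.

Let $Q'$ be the part of $Q$ where $\lambda_v \ge c+1$ for all minimal $v$.
A vertex of $Q'$ is either a non-minimal vertex of $Q$, or a point where some
$\lambda_v$ equals $c+1$. In both cases $\sigma \ge c+1$ there.
Hence $\sigma \ge c+1$ on $Q'$. It follows that $q \in Q_v$ for some minimal $v$, and
the claim gives the assertion.
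\end{proof}

\section{Fibrations over surfaces}

The goal of this section is Theorem~\ref{main}.
A failure of surjectivity will confine a slice to a triangle or a quadrilateral which
is too small to contain an average of smooth polygons.

We start in the plane $\mathbf{R}^2$ with the lattice $\mathbf{Z}^2$.
We call a function on non-empty compact convex sets a {\em size} if it has the form
\[
w(A)=\sum_i \max_A n_i
\]
for linear functions $n_i$ with $\sum n_i=0$.
A size is translation invariant, monotone under inclusion, and linear with respect to
Minkowski combinations.

\begin{Prop}\label{planar}
Let $T$ be a lattice polygon, and let $R$ be a compact convex set such that $R \cap T$
is non-empty and contains no lattice point.
Assume that, for every edge $E$ of $T$ with outer normal $n_E$, the face of $R$ on which
$n_E$ is minimal contains a unit segment.
Then there are a size $w$ and an edge of $T$, with primitive vector $e$, such that
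$w(R)<w(\Pi)$ for every lattice parallelogram $\Pi$ with $e$ as a side.
\end{Prop}

We keep these hypotheses in the following three lemmas, and put
$S=T \cap \mathbf{Z}^2$.
The construction of $K$ below is the one used by Bell and Scarf (\cite{Bell},
\cite{Scarf}) to prove Doignon's theorem.

\begin{Lem}\label{separation}
There are affine functions $l_1,\dots,l_m$ and points $s_1,\dots,s_m \in S$ with the
following properties:

(a) $K=\{l_1>0,\dots,l_m>0\}$ is bounded, contains $R$, and is disjoint from $S$.

(b) $l_i(s_i)=0$, and $l_i(s_j)>0$ for $i \ne j$.

(c) The $s_i$ are the vertices of a unimodular triangle or of a unimodular
parallelogram.
\end{Lem}

\begin{proof}
For each point of $S$, choose an affine function which vanishes at this point and is
positive on $R$. We modify these functions one after another.
When we come to $l$, let $S'$ be the set of points of $S$ at which all the other current
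functions are positive. Then $l \le 0$ on $S'$.
We discard $l$ if $S'$ is empty, and otherwise replace it by $l-\max_{S'}l$.
The common positivity locus grows at each step and stays disjoint from $S$.
For each surviving function $l_i$, the point $s_i$ at which the maximum was attained
satisfies (b).

Suppose that $K$ is unbounded, and take $d \ne 0$ with
$K+\mathbf{R}_{\ge 0}d \subset K$. Let $y \in R \cap T$.
The ray from $y$ in the direction $d$ leaves $T$ at a point of an edge $E$ with
$n_E(d)>0$. The intersection of $K$ with the line spanned by $E$ is an open interval.
It meets $E$ and contains no lattice point of $E$, so it lies between two consecutive
lattice points.
On the other hand, $R$ contains a unit segment parallel to $E$ on which
$n_E \le n_E(y)$. Moving it in the direction $d$, we obtain a unit segment in that open
interval. This is impossible, so $K$ is bounded and $m \ge 3$.

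By (b), the $s_i$ are the vertices of their convex hull, and all the other points of
this hull belong to $K \cap T$. Thus the hull has no lattice points except its
vertices. Such a polygon is a unimodular triangle or a unimodular parallelogram.
\end{proof}

\begin{Lem}\label{triangle}
Proposition~\ref{planar} holds if $m=3$.
\end{Lem}

\begin{proof}
We shall find an edge of $T$, with primitive vector $e$, such that $K$ contains no
translate of a lattice parallelogram with $e$ as a side.
Every such translate contains a lattice point. So any edge will do if $K$ has no lattice
points, and we assume that it has one, say $z$.

Let $x_1,x_2,x_3$ be the barycentric coordinates of the triangle $s_1s_2s_3$.
They are integral on $\mathbf{Z}^2$, and $l_i=\sum_{j \ne i}a_{ij}x_j$ with $a_{ij}>0$.
As all the $l_i(z)$ are positive, at least two coordinates of $z$ are positive, say
$z_1,z_2 \ge 1$. Then $-z_3=z_1+z_2-1 \ge \max(z_1,z_2)$.
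The inequalities $l_2(z)>0$ and $l_1(z)>0$ now give
\[
a_{21}>a_{23}, \qquad a_{12}>a_{13}.
\]
In the same way, a lattice point of $K$ with $x_1<0$ would give $a_{23}>a_{21}$, and one
with $x_2<0$ would give $a_{13}>a_{12}$.
Therefore $x_3<0$ at every lattice point of $K$.
In other words, these points lie in the triangle $s_1s_2p$, where $p$ is the vertex
$l_1=l_2=0$ of the closure of $K$. In particular $p \notin T$.

The midpoint of $s_1s_2$ belongs to $K \cap T$. The segment from it to $p$ leaves $T$ at
a point of $K$, through an edge $E$ such that $n_E(p)>\beta:=\max_T n_E$.
The line $n_E=\beta$ meets $[s_1,p)$ and $[s_2,p)$ at points $p_1$ and $p_2$.
It meets $K$ in the open interval $(p_1,p_2)$, which, as before, lies between two
consecutive lattice points of $E$.

This has two consequences. The convex hull of $s_1,s_2,p_1,p_2$ is contained in $T$, so
every lattice point of $K$ satisfies $n_E>\beta$.
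Also, $K \cap \{n_E \ge \beta\}$ is contained in the triangle $p_1p_2p$, so every unit
segment in $K$ parallel to $E$ satisfies $n_E<\beta$.
Let $e$ be the primitive vector of $E$. A translate of a lattice parallelogram with $e$
as a side is a union of such unit segments, and contains a lattice point.
Hence it is not contained in $K$.

Finally, rescale the $l_i$ so that $l_1+l_2+l_3=1$, and put $w(A)=1-\sum \min_A l_i$.
This is a size, and $w(A)<1$ if and only if a translate of $A$ is contained in $K$.
Thus $w(R)<1 \le w(\Pi)$.
\end{proof}

\begin{Lem}\label{quadrilateral}
Proposition~\ref{planar} holds if $m=4$.
\end{Lem}

\begin{proof}
We may assume that $s_1,\dots,s_4$ are $(1,1),(0,1),(0,0),(1,0)$.
By (b), the linear parts of the $-l_i$ have the form
\[
n_1=(a_1,b_1),\quad n_2=(-a_2,b_2),\quad n_3=(-a_3,-b_3),\quad n_4=(a_4,-b_4)
\]
with $a_i,b_i>0$. We consider the rescalings of the $n_i$ by positive numbers for which
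$\sum n_i=0$. They form a convex set, and each of them defines a size $w$. Put
\[
a=a_1+a_4=a_2+a_3, \qquad b=b_1+b_2=b_3+b_4,
\]
\[
\delta=b_1-b_4, \qquad \eta=a_1-a_2.
\]
Since $R \subset K$, we have $w(R)<\sum n_i(s_i)=a+b$.
For $z=(x,y)$, let $N(z)=w([0,z])=\sum \max(0,n_i(z))$. Then $N(z)=N(-z)$.
By looking at $n_1+n_4$ and $n_1+n_2$ we get
\begin{equation}\label{norm}
N(z) \ge |ax+\delta y|, \qquad N(z) \ge |\eta x+by|.
\end{equation}
It suffices to find a scaling such that $N(z)+N(z') \ge a+b$ for all linearly
independent $z,z' \in \mathbf{Z}^2$.

There is a scaling (I) with $b_1=b_4$ and $b_2=b_3$, so that $\delta=0$.
There is also a scaling (II) with $a_1=a_2$ and $a_3=a_4$, so that $\eta=0$.
Suppose that $a \ge b$ for (I). By (\ref{norm}), a non-zero lattice vector has
$N \ge a$ if $x \ne 0$, and $N \ge b$ if $x=0$. So (I) has the required property.
Similarly (II) has it if $b \ge a$ for (II).

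In the remaining case, some convex combination of (I) and (II) satisfies $a=b$.
For every scaling we have
\[
a\eta=a_1a_3-a_2a_4, \qquad b\delta=b_1b_3-b_2b_4,
\]
and the number $\rho=(a_1a_3b_2b_4)/(a_2a_4b_1b_3)$ is independent of the scaling.
Hence $\eta$ has the sign of $\rho-1$ for (I), and $\delta$ has the sign of $1-\rho$ for
(II). It follows that $\delta\eta \le 0$ for our convex combination.
For any $(x,y)$, one of $\delta xy$ and $\eta xy$ is therefore non-negative.
By (\ref{norm}), we conclude that $N(z) \ge a=b$ for every non-zero lattice vector $z$.
\end{proof}

This completes the proof of Proposition~\ref{planar}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x \in M \cap (P+B)$, and put $q=\pi(x)$, $R=P_q$ and $T=x-B$.
Both $R$ and $T$ lie in $x+V$, and they meet.
We assume that $R \cap T$ contains no lattice point. Clearly $\dim B>0$.
If $\dim B=1$, then $R$ contains neither end of $T$, so $R \subset T$.
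But $R$ contains a lattice point by Lemma~\ref{edge}~(1). Thus $\dim B=2$.

Suppose first that $B$ is not a multiple of a unimodular triangle.
By Lemma~\ref{edge}~(2), Proposition~\ref{planar} applies and gives $w$ and $e$.
By translation invariance, $w$ is defined on all the slices.
Let $v$ be a vertex of $Q$. The smooth polygon $P_v$ has $B$ as a weak summand, so it
has an edge parallel to $e$ and is not a unimodular triangle.
Lemma~\ref{parallelogram} gives $w(P_v)>w(R)$.
Write $q=\sum t_vv$ as a convex combination of vertices. Then (\ref{concave}) yields
\[
w(R) \ge \sum t_v\, w(P_v)>w(R),
\]
a contradiction.

It remains to treat $B=k\Delta$ for a unimodular triangle $\Delta$.
The polytopes $P+j\Delta$ for integers $j \ge 0$ are smooth, with the same normal fan as
$P$. By induction on $k$ it is enough to consider $k=1$.

We take integral affine coordinates $y_0,y_1,y_2$ on $x+V$, with linear parts
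$\nu_0,\nu_1,\nu_2$, such that $\sum y_i=2$ and $T=\{y_0,y_1,y_2 \le 1\}$.
By Lemma~\ref{edge}~(2), the edges of $R$ with the same normals as those of $\Delta$
have lengths at least $1$. So $\Delta$ is a Minkowski summand of $R$, and we can write
\[
R=\{t \in \mathbf{R}^3_{\ge 0} \mid \textstyle\sum t_i=1\}+R'
\]
for a convex set $R' \subset \{r \in \mathbf{R}^3 \mid \sum r_i=1\}$.
As $R$ meets $T$, the set $R''=R' \cap \{r_0,r_1,r_2 \le 1\}$ is non-empty.
If some $r \in R''$ had $r_0 \le 0$, then $R$ would contain the vertex $(0,1,1)$ of $T$,
and likewise for the other coordinates.
Hence $0<r_i<1$ on $R''$ for all $i$. So $R''$ is open and closed in $R'$, and
$R''=R'$. Consequently
\[
\min_R y_i>0 \quad (i=0,1,2), \qquad \sigma(q)=2-\sum_i \min_R y_i<2.
\]

A lattice polygon with $\sigma=1$ is a translate of $\Delta$, so Lemma~\ref{gap} applies
with $c=1$. It gives facets $F_i$ such that $u_{F_i}$ has linear part $\nu_i$ on $V$ and
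minimum $0$ on $R$. The difference $y_i-u_{F_i}$ is an integer constant on $x+V$.
Therefore the three numbers $\min_R y_i$ are positive integers, which contradicts
$\sum y_i=2$.
\end{proof}

\begin{Rem}\label{example}
Let $\Delta$ be the triangle with vertices $(0,0,0)$, $(1,0,0)$, $(0,1,0)$, and let
$P=\Delta+[0,(1,1,3)]$. This prism defines a $\mathbf{Q}$-factorial toric $3$-fold with
a flat fibration onto $\mathbf{P}^2$.
Its slice at height $1$ is $\Delta+(1/3,1/3,1)$, which has no lattice point, whereas
$(1,1,1) \in P+\Delta$. So both Theorem~\ref{main} and Theorem~\ref{flat} fail if $X$ is
only assumed to be $\mathbf{Q}$-factorial.
\end{Rem}

\section{Flat fibrations}

Theorem~\ref{flat} and the corollaries are proved in this section.

Let $f: X \to Y$ be as in Theorem~\ref{flat}.
The character lattice $M'$ of $Y$ is a saturated sublattice of $M$.
We take for $B$ the polytope of an ample line bundle on $Y$, so that $V=M'_{\mathbf{R}}$.
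Let $D_j$ be the invariant prime divisors of $Y$, and $v_j \in V^*$ the corresponding
primitive vectors.
As $f$ is equidimensional, the linear part of $u_F$ restricts on $V$ either to $0$, or
to $m_Fv_j$ for some $j$ and some positive integer $m_F$.
We say that the facet $F$ is {\em horizontal} in the first case, and that it is
{\em over $j$ with multiplicity $m_F$} in the second.
The horizontal facets are the inverse images of the facets of $Q$.

For $q \in Q \cap \pi(M)$, choose $x \in M$ over $q$, and put
\[
b_j=\min_{F \text{ over } j} \frac{u_F(x)}{m_F}, \qquad D(q)=\sum_j b_jD_j.
\]
Then $P_q-x=\{u \in V \mid v_j(u) \ge -b_j \text{ for all } j\}$.
The normal fan of this polytope refines the simplicial fan of $Y$ and has no further
rays, so the two fans coincide. Hence $D(q)$ is an ample $\mathbf{Q}$-divisor.
Sorting the monomial sections over each affine chart of $Y$ by their images under $\pi$,
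we obtain
\begin{equation}\label{splitting}
f_*L \cong \bigoplus_{q \in Q \cap \pi(M)} \mathcal{O}_Y(\lfloor D(q) \rfloor).
\end{equation}

We recall Reid's description of extremal rays (\cite{Reid}, Corollary~2.10).
Let $C$ be an invariant curve which spans an extremal ray of the cone of curves of $Y$.
The two maximal cones adjacent to its wall have $\dim Y+1$ generators in total, and these
satisfy $\sum (D_j \cdot C)v_j=0$. Put $I=\{i \mid D_i \cdot C>0\}$.
Then, for each $i \in I$, the generators other than $v_i$ span a cone of the fan.
Since $Y$ is smooth, it follows that $D_i \cdot C=1$ for $i \in I$.

For any two distinct elements $a,b \in I$, the generators other than $v_a,v_b$ therefore
span a wall $\tau$ whose curve is numerically equivalent to $C$.
We write $j \in \tau$ if $v_j$ is a generator of $\tau$.
Let $e \in M'$ be the vector which is orthogonal to $\tau$ and satisfies $v_a(e)=1$ and
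$v_b(e)=-1$.

A face of $P$ will be called a {\em $\tau$-face} if, for every $j \in \tau$, it is
contained in a facet $F_j$ over $j$ and it is parallel to $e$.
A {\em $\tau$-edge} is a $\tau$-face of dimension $1$.
Every cone of the fan of $X$ is mapped into a cone of the fan of $Y$.
So the facets containing a $\tau$-face are horizontal or over elements of $\tau$.
The sum of their functions $u_F$ is minimal on $P$ exactly along this face, and its
linear part is minimal on $B$ exactly along an edge parallel to $e$.
Thus every $\tau$-face has $[0,e]$ as a weak summand.
By smoothness, the two facets which cut out the ends of a $\tau$-edge have linear parts
taking the values $1$ and $-1$ on $e$. They are therefore over $a$ and $b$, with
multiplicity $1$.

We estimate lengths by counting the steps of a monotone path. The same counting is
familiar from bounds on diameters of lattice polytopes (\cite{KO}).

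\begin{Lem}\label{walk}
Let $\gamma$ be a $\tau$-edge. Assume that there are $t$ indices
$i \in I \setminus \{a,b\}$ for which $\gamma$ lies in a facet over $i$ of multiplicity
at least $2$. Then $\gamma$ has length at least $t+1$.
\end{Lem}

\begin{proof}
Let $F'$ and $F''$ cut out the ends of $\gamma$, and put $\lambda=u_{F'}+u_{F''}$.
This integral function is constant in the direction $e$.
Its value on $\gamma$ is the length of $\gamma$.
Its value on any other $\tau$-edge is at least the length of that edge, hence at
least $1$.

We say that two $\tau$-edges are neighbors if they are opposite edges of a $2$-face.
Starting from $\gamma$, we pass to a neighbor with a smaller value of $\lambda$ as long as
possible. Let $\gamma'$ be the last edge of this path.
Let $G_1,\dots,G_{n-1}$ be the facets containing $\gamma'$. By smoothness,
\[
\lambda=\lambda(\gamma')+\sum_k c_ku_{G_k}, \qquad c_k \in \mathbf{Z}.
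\]
Fix $i \in I \setminus \{a,b\}$. The linear part of $\lambda$ on $V$ is
$v_a+v_b=-\sum_{j \in \tau}(D_j \cdot C)v_j$. Comparing the coefficients of $v_i$, we get
\begin{equation}\label{coefficient}
\sum_{G_k \text{ over } i} c_k\, m_{G_k}=-1.
\end{equation}
So $c_k<0$ for some $G_k$ over $i$.

Suppose that another of the facets $G_l$ is also over $i$.
Then the $2$-face $\bigcap_{l \ne k}G_l$ is a $\tau$-face.
It has $[0,e]$ as a weak summand, so it has a second edge parallel to $e$.
This edge is a neighbor of $\gamma'$, and $\lambda$ is smaller on it because $c_k<0$.
That contradicts the choice of $\gamma'$.
Hence $G_k$ is the only facet over $i$ which contains $\gamma'$, and it has multiplicity
$1$ by (\ref{coefficient}).

The path has thus left at least $t$ of the facets containing $\gamma$.
Each step leaves exactly one facet and decreases $\lambda$ by at least $1$.
Therefore $\lambda(\gamma) \ge t+\lambda(\gamma') \ge t+1$.
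\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
By (\ref{splitting}) and Kleiman's criterion, we have to show that
$\lfloor D(q) \rfloor \cdot C>0$ for every $q$ and every extremal curve $C$ as above.
Let $s$ be the number of $i \in I$ with $b_i \notin \mathbf{Z}$.
If $s=0$, then $\lfloor D(q) \rfloor \cdot C \ge D(q) \cdot C>0$.
If $s>0$, then $\lfloor D(q) \rfloor \cdot C>D(q) \cdot C-s$.
So it suffices to prove that $D(q) \cdot C \ge s$.

Choose $a,b \in I$ so that $I \setminus \{a,b\}$ contains $t=\min(s,|I|-2)$ indices with
$b_i \notin \mathbf{Z}$. Let $E$ be the edge of $P_q$ which corresponds to the wall
$\tau$. Its length is $D(q) \cdot C$.
For $j \in \tau$, let $F_j$ be a facet which attains the minimum in the definition of
$b_j$. Then $G=P \cap \bigcap_{j \in \tau}F_j$ is a $\tau$-face, and $E$ is a slice of $G$
with respect to its weak summand $[0,e]$.

If $b_i \notin \mathbf{Z}$, then $m_{F_i} \ge 2$.
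By Lemma~\ref{walk}, every edge of $G$ parallel to $e$ has length at least $t+1$.
By concavity so does $E$. This proves the inequality unless $s=|I|=t+2$.

In that case neither $b_a$ nor $b_b$ is an integer.
Suppose that $E$ has length less than $t+2$.
We apply Lemma~\ref{gap} to $G$, with $\Delta=[0,e]$ and $c=t+1$.
It shows that $E$ meets both of the facets which cut out the ends of some $\tau$-edge.
One of them, say $F'$, is over $a$ with multiplicity $1$.
Since $F'$ meets $P_q$, we have $b_a=u_{F'}(x) \in \mathbf{Z}$, a contradiction.
Thus all the summands in (\ref{splitting}) are ample.

By the projection formula, $\mu(L,f^*H)$ is the direct sum of the maps $\mu(A_i,H)$.
This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{product}]
Each $L_i=L \otimes H_1 \otimes \dots \otimes H_{i-1}$ is ample.
The map $\mu(L_i,H_i)$ is surjective, either by Theorem~\ref{main}, or by
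Theorem~\ref{flat} and the surjectivity of multiplication maps on a projective space.
Hence $H^0(X,L) \otimes \bigotimes_i H^0(X,H_i) \to H^0(X,L \otimes H)$ is surjective,
and this map factors through $\mu(L,H)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fiber}]
(1) Since $f$ is flat and $R^if_*L=0$ for $i>0$, the fiber of $f_*L$ at $y$ is
$H^0(X_y,L)$. Ample line bundles on $Y$ are globally generated, and hence so is $f_*L$.

(2) For $L=\mathcal{O}_X(-K_X)$ we may assume that $u_F(0)=1$ for every facet $F$.
Take $x=0$. Then $b_j=1$ if $f^*D_j$ is reduced, and $0<b_j<1$ otherwise.
Therefore $\lfloor D(0) \rfloor=-(K_Y+D)$, which is ample by Theorem~\ref{flat}.
\end{proof}

\end{document}
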